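# Small-data scattering at critical decay for nonlinear waves with large potentials, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the scattering operator for $\Box u+V(x)u=F(u)$, $F(u)\sim|u|^p$, in every dimension $n\ge3$, for small data with the critical decay $|x|^{-2/(p-1)}$. No symmetry is assumed. The potential may be large, rough and sign-changing: we require only $|V|\lesssim|x|^{-2}$ and a Hardy inequality for $-\Delta+V$. The power is subconformal, and our lower bound on it is sharp for nonnegative short-range potentials and for inverse-square potentials. Along the way we prove the homogeneous weighted Strichartz estimate of Kato and Ozawa without radial symmetry, and obtain non-radial self-similar solutions down to the Strauss exponent in all dimensions $n\geq 3$.

## 1. Introduction

Let $\Box=\partial_t^2-\Delta$ and $r=|x|$. We study
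$$\Box u+V(x)u=F(u)\quad\text{on }\mathbb R^{1+n},\tag{1.1}$$
where $F:\mathbb R\to\mathbb R$ satisfies
$$F(0)=0,\qquad |F(u)-F(v)|\le A(|u|+|v|)^{p-1}|u-v|.\tag{F}$$
Let $p_S$ be the positive root of $(n-1)p^2=(n+1)p+2$. We assume
$$p_S<p<1+\frac4{n-1},\tag{1.2}$$
and put $k_c=2/(p-1)$. Arbitrarily small data with decay rate $k<k_c$ can blow up, even when $V=0$ [Tk].

### 1.1 Previous results

Karageorgis [K] constructed the scattering operator at the critical decay rate $k_c$, for $n\ge4$ and $p$ as in (1.2). His data are radial and of class $C^2\times C^1$. His potential is radial, $C^1$, small, and $O(r^{-\kappa})$ with $\kappa>2$. His convergence result in the energy norm requires, in even dimensions, a decay rate $k>n/2$.

For $V=0$, global existence in the range (1.2) in all dimensions is due to Georgiev–Lindblad–Sogge [GLS] for compactly supported data; see also Tataru [T], and [DGK] for non-compact support. At the critical decay rate, the following is known.

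- Dimensions $2$ and $3$ can be treated without symmetry; see [P, H] and the references in [K].
- Kato and Ozawa [KO] proved a scale-invariant weighted Strichartz estimate for radial functions and constructed radial self-similar solutions.
- Kato, Nakamura and Ozawa [KNO] used Sobolev spaces on the sphere to obtain non-radial self-similar solutions for $n\le5$.
- Time-weighted dispersive estimates give non-radial solutions in higher dimensions, but do not reach down to $p_S$ [RY].

For $V\neq0$, the non-radial results known to me that reach $p_S$ concern $n=3$ [ST, GHK, GK] or $n=3,4$ [MW]. The recent work [AMW] on damping is also three-dimensional. For $V=a/r^2$, Dai, Fang and Wang [DFW] proved global existence for radial data above the blow-up range of [DKS]. Ikeda, Tu and Wang [ITW] proved blow-up at $p=p_S$ for nonnegative short-range potentials, in all dimensions $n\ge2$ and without symmetry.

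### 1.2 Results

Let $n\ge3$. We assume that $V$ is real and measurable and that, for some $M,\delta>0$,
$$|V|\le \frac M{r^2},\qquad \mathfrak h(f):=\int|\nabla f|^2+V|f|^2\,dx\ \ge\ \delta\int\frac{|f|^2}{r^2}\,dx\quad(f\in H^1).\tag{V}$$
Let $\mu$ be the supremum of those $m\geq 0$ for which there is a compact annulus $\mathcal A=\{R^{-1}\le r\le R\}$ such that $\mathfrak h(f)\ge m^2\|f/r\|_2^2$ for all $f\in H^1$ vanishing near $\mathcal A$. Then $\mu\ge\sqrt\delta$, and Hardy's inequality gives
$$\mu^2\ge\frac{(n-2)^2}4+\liminf_{r\to0,\infty}r^2V .$$
Our last hypothesis is
$$p>1+\frac4{n+2\mu}.\tag{1.3}$$
It follows from (1.2) if $n\le4$ or if $\mu\ge\frac12$. In particular it is automatic if $V\ge0$, or if the negative part of $V$ is $o(r^{-2})$ at $0$ and at $\infty$.

Put $Q=t^2-r^2$, $\varrho=|Q|^{1/2}$ and $\Sigma_j=\{2^j\le\varrho<2^{j+1}\}$ for $j\in\mathbb Z$. Let
$$q=p+1,\qquad \theta=\frac{n+1}q-\frac{n-1}2,\qquad \nu=k_c-\frac{n-1}2 .$$
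Define
$$\|u\|_j=2^{-j\theta}\|u\|_{L^q(\Sigma_j)}+\|u/r\|_{L^2(\Sigma_j)},\qquad \|u\|_{\mathcal X}=\sup_j2^{j\nu}\|u\|_j,\qquad\|u\|_{\mathcal X_1}=\sum_j\|u\|_j .$$
A *free wave* is a distributional solution of $\Box u=0$. We write $u[t]=(u(t),\partial_tu(t))$, $\nabla=\nabla_x$ and $N(u)=F(u)-Vu$. The retarded and advanced propagators are
$$EG(t)=\int_{-\infty}^t\frac{\sin((t-s)|D|)}{|D|}G(s)\,ds,\qquad E'G(t)=\int_t^\infty\frac{\sin((s-t)|D|)}{|D|}G(s)\,ds .$$

**Theorem 1.** *Let $n\ge3$ and assume* (F), (V), (1.2) *and* (1.3). *There are $\varepsilon_0>0$ and an open ball $\mathcal B\subset\mathcal X$ centred at $0$ with the following properties.*

**(a)** *For every free wave $u_-$ with $\|u_-\|_{\mathcal X}<\varepsilon_0$ there is a unique $u\in\mathcal B$ with $u=u_-+EN(u)$. It solves* (1.1) *in distributions, $u_+=u-E'N(u)$ is a free wave, and $\|u\|_{\mathcal X}+\|u_+\|_{\mathcal X}\lesssim\|u_-\|_{\mathcal X}$. The scattering operator $u_-\mapsto u_+$ is a bi-Lipschitz homeomorphism between neighbourhoods of $0$ in the space of free waves in $\mathcal X$.*

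**(b)** *Let $u_0$ be the free wave with $u_0[0]=(\phi,\psi)$, and put*
$$d_m=2^{m/2}\big\||\nabla\phi|+|\phi|/r+|\psi|\big\|_{L^2(2^m\le r<2^{m+1})}.$$
*Then*
$$\|u_0\|_{\mathcal X}\lesssim\sup_m2^{m\nu}d_m,\qquad \|u_0\|_{\mathcal X_1}\lesssim\sum_md_m.\tag{1.4}$$
*If $\|u_0\|_{\mathcal X}<\varepsilon_0$, the Cauchy problem for* (1.1) *with these data, in Duhamel form, has a unique global solution $u\in\mathcal B$, and $\|u\|_{\mathcal X}\lesssim\|u_0\|_{\mathcal X}$. The functions $u_-=u-EN(u)$ and $u_+=u-E'N(u)$ are free waves in $\mathcal X$.*

**(c)** *Let $u_*$ be the prescribed free wave, that is, $u_-$ in* (a) *or $u_0$ in* (b). *If $u_*\in\mathcal X_1$, then*
$$\|(u-u_\pm)[t]\|_{\dot H^{1/2}\times\dot H^{-1/2}}\to0\qquad(t\to\pm\infty).$$
*If moreover $\nabla u_*\in\mathcal X_1$, $F\in C^1$ and $|V|+|\nabla V|\lesssim\langle x\rangle^{-2}$, then*
$$\|(u-u_\pm)[t]\|_{\dot H^1\times L^2}=O(|t|^{-\nu/8})\qquad(t\to\pm\infty).$$

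By (1.4), parts (a), (b) and the first half of (c) apply to all data with
$$|\phi|+\langle x\rangle(|\nabla\phi|+|\psi|)\le\varepsilon\langle x\rangle^{-k_c},\qquad\varepsilon\text{ small}.$$
The condition $\nabla u_*\in\mathcal X_1$ holds if also $|\nabla^2\phi|+|\nabla\psi|\lesssim r^{-1}\langle x\rangle^{-k_c}$. So the hypotheses of [K] imply all the hypotheses of Theorem 1.

**Corollary 2.** *Under the hypotheses of Theorem 1, let $V$ and $F$ be positively homogeneous of degrees $-2$ and $p$; the case $V=0$ is allowed. Let $(\phi_0,\psi_0)\in H^1(S^{n-1})\times L^2(S^{n-1})$. For small $\varepsilon$, the data $\varepsilon\big(r^{-k_c}\phi_0(x/r),\,r^{-k_c-1}\psi_0(x/r)\big)$ generate a global self-similar solution.*

The main free estimate is the following. For radial $G$ it is the estimate of [KO].

**Theorem 3.** *Let $n\ge2$, $2<q<\frac{2(n+1)}{n-1}$, $b-a=\frac{n+1}q-\frac{n-1}2$, $a>-\frac1q$ and $b<\frac1q$. Then, with no symmetry or support condition on $G$,*
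$$\big\||t^2-r^2|^aEG\big\|_{L^q(\mathbb R^{1+n})}\lesssim\big\||t^2-r^2|^bG\big\|_{L^{q'}(\mathbb R^{1+n})}.$$

**What is new.**

1. Radial symmetry is removed in every dimension. To my knowledge, for $n\ge6$ this is new in the full range (1.2) even when $V=0$.
2. The potential need not be small, short-range, regular or repulsive. To my knowledge, for $n\ge5$ and such potentials, global existence down to $p_S$ is new even for $C_c^\infty$ data.
3. Convergence in the energy norm holds at the critical decay rate in all dimensions $n\geq3$, without the condition $k>n/2$.

The condition $p>p_S$ is sharp for nonnegative short-range $V$ by [ITW]. For $V=a/r^2$ we have $\mu^2=(n-2)^2/4+a$, and $\max\{p_S,1+4/(n+2\mu)\}$ is the critical exponent found in [DKS, DFW]. So (1.3) cannot be dropped.

Our bounds are integral bounds. We do not claim the pointwise bounds that [K] obtains for radial solutions, and the exponent $\nu/8$ is not optimized.

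## 2. Conventions and quoted results

In Sections 3–5, $q$ is any exponent with $2<q<\frac{2(n+1)}{n-1}$. With $\theta$ as above, put
$$\gamma=(n-1)\Big(\frac12-\frac1q\Big).$$
Then $\theta>0$, $0<\gamma<1$ and $\theta+\gamma=2/q$. When $q=p+1$, direct computation shows that $\theta q=\nu(p-1)$, that (1.2) is equivalent to $0<\nu<\gamma$, and that (1.3) is equivalent to $\nu<\frac12+\mu$.

For source terms we use
$$\|G\|_j^*=\inf_{G=G_1+G_2}\Big(2^{j\theta}\|G_1\|_{L^{q'}(\Sigma_j)}+\|rG_2\|_{L^2(\Sigma_j)}\Big),$$
$$\|G\|_{\mathcal Y}=\sup_j2^{j\nu}\|G\|_j^*,\qquad\|G\|_{\mathcal Y_1}=\sum_j\|G\|_j^* .$$
The dilations $u\mapsto2^{(n-1)/2}u(2\,\cdot)$ and $G\mapsto2^{(n+3)/2}G(2\,\cdot)$ preserve the relation $u=EG$ and shift the index $j$ by one. The operator $E'$ is both the adjoint of $E$ and its conjugate under $t\mapsto-t$. So our estimates for $E$ also hold for $E'$ and can be dualized. We write $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}$.

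Besides the Hardy and Sobolev inequalities, we use the following known results.

**(S1)** [S] $\|e^{it|D|}f\|_{L^{2(n+1)/(n-1)}(\mathbb R^{1+n})}\lesssim\|f\|_{\dot H^{1/2}}$.

**(S2)** [KY] For $n\ge3$, $r^{-1}(-\Delta-\zeta)^{-1}r^{-1}$ is bounded on $L^2$ uniformly in $\zeta\notin[0,\infty)$. By Plancherel's theorem in $t$, this gives $\|r^{-1}e^{it|D|}f\|_{L^2_{t,x}}\lesssim\|f\|_{\dot H^{1/2}}$ and
$$\|r^{-1}EG\|_2+\sup_t\|EG[t]\|_{\mathcal H}\lesssim\|rG\|_2 .$$

**(S3)** [CK] If an integral operator in time is bounded from $L^a(\mathbb R;B_1)$ to $L^b(\mathbb R;B_2)$, where $a<b$ and $B_1,B_2$ are Banach spaces, then so is its truncation to $s<t$. The norm increases by at most a factor $C(a,b)$.

**(S4)** [A] For $s>\frac12$, the operator $(-\Delta-\zeta)^{-1}:\langle x\rangle^{-s}H^{-1}\to\langle x\rangle^sH^1$ has a norm limit as $\zeta\to1$, $\operatorname{Im}\zeta>0$.

**(S5)** [Ka; RS, §XIII.13] If $V$ is real, locally bounded on $\mathbb R^n\setminus\{0\}$ and $o(1/r)$ at infinity, then $(-\Delta+V)u=u$ has no nonzero $L^2$ solution.

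## 3. The weighted Strichartz estimate

In this section $n\ge2$. Points of $\mathbb R^{1+n}$ are written $X,Y$, and the dual variable is $\Xi=(\xi_0,\xi)$. We decompose the propagator dyadically in the Fock–Schwinger proper time. Each piece has a trivial $L^1\to L^\infty$ bound, and the main point is a weighted $L^2$ bound.

**Lemma 3.1.** *For $0<s<\frac12$ we have $\||Q|^{-s}\hat f\|_2\lesssim\||Q|^sf\|_2$.*

*Proof.* By Fourier inversion it suffices to prove $\||Q|^{-s}f\|_2\lesssim\||Q|^s\hat f\|_2$. First,
$$\big\||r-c|^{-s}g\big\|_{L^2(\mathbb R^n)}\lesssim\||D|^sg\|_2\quad\text{uniformly in }c\ge0.\tag{3.1}$$
To see this, cover $\mathbb R^n$ by the sets $\{\pm x_i\ge r/\sqrt n\}$. Such a set meets each line parallel to the $x_i$-axis in a half-line. On it $|r-c|\ge|x_i-c'|/\sqrt n$, where $c'$ minimizes $|r-c|$ on the half-line. The one-dimensional Hardy inequality of order $s$ gives (3.1).

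Since $|Q|\ge|t|\,\big|r-|t|\big|$, (3.1) gives $\||Q|^{-s}f\|_2\lesssim\||t|^{-s}|D|^sf\|_2$. Take the Fourier transform in $x$ and split $f$ into the parts with $\pm\xi_0>0$. Multiply these by $e^{\mp it|\xi|}$ and apply Hardy's inequality in $t$. The result is bounded by a constant times
$$\big\||\xi|^s\,\big||\xi_0|-|\xi|\big|^s\hat f\big\|_2\le\||Q|^s\hat f\|_2 .\qquad\blacksquare$$

Let $U(\tau)$ be the unitary Fourier multiplier $e^{-i\tau Q(\Xi)/4}$ on $L^2(\mathbb R^{1+n})$. Its kernel is
$$(\pi|\tau|)^{-\frac{n+1}2}\,e^{\frac{i\pi}4(n-1)\operatorname{sgn}\tau}\,e^{iQ(X-Y)/\tau}.\tag{3.2}$$
For $\tau,\tau'>0$, $\eta\in\mathbb R$ and $\kappa=\tau-\tau'-\eta\tau\tau'\ne0$, we have the lens-transform identity
$$U(-\tau')\,e^{i\eta Q}\,U(\tau)=e^{i\eta\tau Q/\kappa}\,U(\kappa)\,e^{-i\eta\tau'Q/\kappa}.\tag{3.3}$$
Indeed, the kernel of the left side at $(Y',Y)$ is the Fresnel integral
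$$\pi^{-n-1}(\tau\tau')^{-\frac{n+1}2}\int\exp i\Big(\frac{Q(X-Y)}\tau-\frac{Q(X-Y')}{\tau'}+\eta Q(X)\Big)\,dX .$$
The phase has quadratic part $-\kappa Q(X)/(\tau\tau')$ and critical value
$$\big(Q(Y-Y')+\eta\tau Q(Y')-\eta\tau'Q(Y)\big)/\kappa .$$
Evaluating the Gaussian gives (3.3).

Fix a real $b_0\in C_c^\infty(\frac12,2)$ with $\sum_{\lambda\in2^{\mathbb Z}}b_0(\tau/\lambda)=1$ for $\tau>0$. Put $K_\lambda=\int b_0(\tau/\lambda)U(\tau)\,d\tau$.

**Lemma 3.2.** *Let $0<s<\frac12$ and $0<w'\le w$. If $f$ is supported in $\{|Q|\le4w'\}$, then*
$$\|K_1f\|_{L^2(w\le|Q|\le4w)}\lesssim(w'/w)^s\min(1,w)^{2s}\|f\|_2 .$$

*Proof.* Normalize $\|f\|_2=1$. The symbol of $K_1$ is $\hat b_0(Q(\Xi)/4)=O(|Q(\Xi)|^{-2s})$. By Lemma 3.1,
$$|\langle K_1f,f_1\rangle|\lesssim\||Q|^sf\|_2\,\||Q|^sf_1\|_2$$
for every $f_1$. This gives the bound $(ww')^s$, which settles the case $w\le8$.

Let $w\ge8$ and $g=K_1f$. For $0\le\eta\le\frac14$ put $J(\eta)=\langle e^{i\eta Q}g,g\rangle$. By (3.3),
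$$J(\eta)=\iint b_0(\tau)b_0(\tau')\big\langle U(\kappa)e^{-i\eta\tau'Q/\kappa}f,\ e^{-i\eta\tau Q/\kappa}f\big\rangle\,d\tau\,d\tau'.$$
On the support of $f$, both exponentials differ from $1$ by $O((\eta w'/|\kappa|)^{2s})$. Since $\partial_\tau\kappa=1-\eta\tau'\ge\frac12$ and $2s<1$, the integral of $|\kappa|^{-2s}$ over $[\frac12,2]^2$ is bounded uniformly in $\eta$. Hence
$$J(\eta)=\langle m_\eta(Q(D)/4)f,f\rangle+O((\eta w')^{2s}),$$
where $Q(D)$ has symbol $Q(\Xi)$ and
$$m_\eta(\ell)=\int b_0(\tau')\,e^{i\tau'\ell}\,\hat b_0\big((1-\eta\tau')\ell\big)\,d\tau' .$$
As $\hat b_0$ is a Schwartz function, $|\partial_\eta m_\eta(\ell)|\lesssim|\ell|^{-2s}$. Lemma 3.1 therefore gives
$$|\langle(m_\eta-m_0)(Q(D)/4)f,f\rangle|\lesssim\eta\,(w')^{2s}\le(\eta w')^{2s}.$$
Consequently
$$\int|e^{i\eta Q}-1|^2|g|^2\,dX=2\operatorname{Re}\big(J(0)-J(\eta)\big)\lesssim(\eta w')^{2s}.$$
Average this over $0\le\eta\le2/w$. The average of $|e^{i\eta Q}-1|^2$ is $2-\frac wQ\sin\frac{2Q}w$, which is at least $1$ when $|Q|\ge w$. $\blacksquare$

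**Proposition 3.3.** *Let $0<\sigma<\gamma$ and let $G$ be supported in $\Sigma_k$. Then*
$$2^{-j\theta}\|EG\|_{L^q(\Sigma_j)}\lesssim2^{-\sigma|j-k|}\,2^{k\theta}\|G\|_{q'},\qquad \sup_t\|EG[t]\|_{\mathcal H}\lesssim2^{k\theta}\|G\|_{q'} .$$

*Proof.* Define $s<\frac12$ by $4s/q=\theta+\sigma$. Let $w=4^j\ge w'=4^k$. Rescaling Lemma 3.2 and using (3.2), we get
$$\|1_{\Sigma_j}K_\lambda1_{\Sigma_k}\|_{2\to2}\lesssim\lambda(w'/w)^s\min(1,w/\lambda)^{2s},\qquad\|K_\lambda\|_{1\to\infty}\lesssim\lambda^{-\frac{n-1}2}.$$
By the Riesz–Thorin theorem,
$$\|1_{\Sigma_j}K_\lambda1_{\Sigma_k}\|_{q'\to q}\lesssim\lambda^\theta(w'/w)^{2s/q}\min(1,w/\lambda)^{4s/q}.$$
Since $0<\theta<4s/q$, we can sum over $\lambda$. For $\mathcal K=\sum_\lambda K_\lambda$ we obtain
$$\|1_{\Sigma_j}\mathcal K1_{\Sigma_k}\|_{q'\to q}\lesssim w^\theta(w'/w)^{2s/q}=2^{(j+k)\theta}\,2^{-\sigma|j-k|}.\tag{3.4}$$
The kernels are symmetric, so the last bound also holds for $j<k$.

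For Schwartz $G$ we claim that
$$\mathcal KG(t)=2\int_{\mathbb R}\frac{e^{i|t-t'||D|}}{|D|}G(t')\,dt'.\tag{3.5}$$
The integral $\mathcal KG=\int_0^\infty U(\tau)G\,d\tau$ converges absolutely in $L^\infty$, by (3.2) for large $\tau$. Inserting the factor $e^{-\epsilon\tau/4}$ produces the symbol $-4i/(\xi_0^2-\zeta^2)$, where $\zeta^2=|\xi|^2+i\epsilon$ and $\operatorname{Im}\zeta>0$. Its inverse Fourier transform in $\xi_0$ is $2e^{i|t|\zeta}/\zeta$, which is bounded by the locally integrable function $2/|\xi|$. Letting $\epsilon\to0$ proves (3.5).

We may take $G$ real. Then $\operatorname{Im}\mathcal KG=2(E+E')G$. The first assertion follows from (3.4), density and (S3), since $q'<q$. Also,
$$\sum_\pm\Big\|\int e^{\pm it'|D|}G(t')\,dt'\Big\|_{\dot H^{-1/2}}^2=\operatorname{Re}\langle\mathcal KG,G\rangle\lesssim2^{2k\theta}\|G\|_{q'}^2 .$$
Applying this to $1_{t'<t}G$ gives the second assertion. $\blacksquare$

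**Proof of Theorem 3.** We have $|Q|^a=\varrho^{a+b-\theta}$ and $|Q|^b=\varrho^{a+b+\theta}$. The hypotheses say that $|a+b|<\gamma$. Apply Proposition 3.3 with $|a+b|<\sigma<\gamma$, and sum using Young's inequality and $\ell^{q'}\subset\ell^q$. $\blacksquare$

## 4. Estimates with the weight $1/r$

From now on $n\ge3$.

**Proposition 4.1.** *Let $0<\sigma<\gamma$ and let $G$ be supported in $\Sigma_k$. Then*
$$\|EG\|_j\lesssim2^{-\sigma|j-k|}\|G\|_k^* .$$

Away from the axis $r=0$, this follows from Proposition 3.3. Indeed, for $R\ge\frac14$ the set $\Sigma_0\cap\{R\le r\le2R\}$ has measure $O(R^{n-1})$. Since $\gamma<1$, Hölder's inequality and scaling give
$$\|u/r\|_{L^2(\Sigma_j\cap\{r\ge2^jR\})}\lesssim R^{\gamma-1}\,2^{-j\theta}\|u\|_{L^q(\Sigma_j)}\qquad(R\ge\tfrac14).\tag{4.1}$$
It remains to treat the sets $\Gamma_j=\Sigma_j\cap\{r\le2^{j-2}\}$.

We use the coordinates $y=t-r$, $z=t+r$, $\omega=x/r$, so that $Q=yz$. Primes denote the coordinates of a source point $X'$. The kernel of $E$ is supported in the forward cone and equals $c_nQ^{-(n-1)/2}$ in its interior, with $c_n=0$ for odd $n$. Since $Q(X-X')\ge(y-z')(z-y')$, we have
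$$E(X-X')=0\ \text{ if }y<y',\qquad|E(X-X')|\lesssim\big((y-z')(z-y')\big)^{-\frac{n-1}2}\ \text{ if }y>z'.\tag{4.2}$$

**Lemma 4.2.** *Let $G$ be supported in $\{r\le\ell\}$ and let $\Psi=r^{(n-1)/2}EG$. Then*
$$\|\Psi\|_{L^\infty_zL^q(dy\,d\omega)}\lesssim\ell^{1+1/q}\|G\|_2 .$$

*Proof.* By scaling we may take $\ell=1$. Suppose first that $G$ is real, smooth and supported in $|t|\le\frac12$. By (4.2), $\Psi=0$ for $y\le-2$ and $|\Psi|\lesssim y^{-1}\|G\|_2$ for $y\ge2$.

For $|y|\le2$ we use Morawetz's conformal multiplier. Put $L=-\Delta_\omega+(n-1)(n-3)/4\ge-\Delta_\omega$. Then
$$\Psi_{yz}+(z-y)^{-2}L\Psi=\tfrac14r^{(n-1)/2}G .$$
Let $e=(z-y)^{-2}\langle L\Psi,\Psi\rangle$, with norms and inner products taken in $L^2(S^{n-1})$, and let $\alpha(y)=1+y^2$. Multiply the equation by $2(\alpha(y)\Psi_y+\alpha(z)\Psi_z)$. Since
$$\partial_y\frac{\alpha(y)}{(z-y)^2}+\partial_z\frac{\alpha(z)}{(z-y)^2}=0,$$
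we obtain
$$\partial_z\big[\alpha(y)\|\Psi_y\|^2+\alpha(z)e\big]+\partial_y\big[\alpha(z)\|\Psi_z\|^2+\alpha(y)e\big]=\tfrac12\big\langle r^{\frac{n-1}2}G,\ \alpha(y)\Psi_y+\alpha(z)\Psi_z\big\rangle .$$
Integrate over $\{-3<y<z<z_0\}$, where $z_0\ge-2$. The boundary terms on $y=z$ cancel, because $\Psi_z^2-\Psi_y^2=\Psi_t\Psi_r$ vanishes there. The integral of the right side is $O(\|G\|_2^2)$, by the energy and Hardy inequalities.

For $|y|\le3$ we have $\alpha(z_0)\gtrsim(z_0-y)^2$. So on $z=z_0$,
$$\|\Psi_y\|_{L^2(I\times S^{n-1})}+\|\nabla_\omega\Psi\|_{L^2(I\times S^{n-1})}\lesssim\|G\|_2,\qquad I=(-3,\min(2,z_0)).$$
Here $1\le|I|\le5$, $\Psi$ vanishes at $y=-3$, and $q<2n/(n-2)$. Sobolev's inequality in dimension $n$ gives $\|\Psi\|_{L^q(I\times S^{n-1})}\lesssim\|G\|_2$. By density, smoothness of $G$ is not needed.

In general write $G=\sum_{m\in\mathbb Z}G_m$ with $G_m=1_{|t-m|<1/2}G$. By time translation, for almost every $z$ and every $l\in\mathbb Z$,
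$$\|\Psi\|_{L^q(\{|y-l|\le1/2\}\times S^{n-1})}\lesssim\sum_m\langle l-m\rangle^{-1}\|G_m\|_2 .$$
Convolution with $\langle m\rangle^{-1}$ maps $\ell^2$ to $\ell^q$, because $q>2$. $\blacksquare$

**Lemma 4.3.** *If $G$ is supported in $\Gamma_0$ and $-1<aq<q\gamma-1$, then $\||Q|^aEG\|_q\lesssim\|rG\|_2$.*

*Proof.* The hypothesis on $a$ says that
$$\int_{\mathbb R}|z|^{aq}\langle z\rangle^{-q\gamma}\,dz<\infty.\tag{4.3}$$
Note that $q\gamma=q(n-1)/2-(n-1)$. On $\Gamma_0$, the coordinates $y',z'$ have the same sign and modulus in $[\frac34,\frac52]$. Let $Z=\{\frac12\le|y|\le3\}$. We consider three regions.

*Outside $Z$.* By (4.2), $|EG|\lesssim(\langle y\rangle\langle z\rangle)^{-(n-1)/2}\|G\|_1$, and $\|G\|_1\lesssim\|rG\|_2$. The volume element is $\frac12r^{n-1}dy\,dz\,d\omega$, with $r\lesssim\langle y\rangle\langle z\rangle$. Now apply (4.3) in both variables.

*On $Z\cap\{r\le\frac18\}$.* This set is bounded and $|Q|\sim1$ on it. By (S1)–(S3), $\|EG\|_{2(n+1)/(n-1)}\lesssim\|rG\|_2$. Apply Hölder's inequality.

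*On $Z\cap\{r\ge\frac18\}$.* Here $|Q|\sim|z|$ and $r\sim\langle z\rangle$. Decomposing $G$ dyadically in $r$ and summing the bounds of Lemma 4.2 gives $\|\Psi\|_{L_z^\infty L^q}\lesssim\|rG\|_2$. The $q$-th power of the required norm is at most $C\int|z|^{aq}\langle z\rangle^{-q\gamma}|\Psi|^q\,dy\,d\omega\,dz$, so (4.3) applies. $\blacksquare$

**Proof of Proposition 4.1.** There are four bounds to prove. The $L^{q'}\to L^q$ bound is Proposition 3.3.

For the $r^{-1}L^2\to L^q$ bound, rescale to $k=0$. Sources in $\Sigma_0\setminus\Gamma_0$ are handled by the dual of (4.1) and Proposition 3.3. For sources in $\Gamma_0$, apply Lemma 4.3 with $2a=-\theta\pm\sigma$. Both values are allowed, because $\theta+\gamma=2/q$.

The $L^{q'}\to rL^2$ bound follows by duality.

For the $r^{-1}L^2\to rL^2$ bound, (4.1) and the two mixed bounds reduce matters to $1_{\Gamma_j}r^{-1}Er^{-1}1_{\Gamma_k}$. If $|j-k|\le2$, use (S2). Otherwise $\Gamma_j$ and $\Gamma_k$ are timelike separated, and the kernel of $E$ between them is $O(2^{-(n-1)\max(j,k)})$. Since $\|1/r\|_{L^2(\Gamma_j)}\sim2^{j(n-1)/2}$, the Hilbert–Schmidt norm is $O(2^{-(n-1)|j-k|/2})$. $\blacksquare$

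### Consequences

Let $0<\nu<\sigma<\gamma$. For fixed $x$, the section of $\Sigma_j$ has length $O(\min(2^j,4^j/r))$. So for any ball $B$ and $j\le0$ we have $|\Sigma_j\cap B|\lesssim_B4^j$ and $\|1/r\|_{L^2(\Sigma_j\cap B)}\lesssim_B2^{j\gamma}$. Hence
$$\|u\|_{L^1(\Sigma_j\cap B)}\lesssim_B2^j\|u\|_j,\qquad\|G\|_{L^1(\Sigma_j\cap B)}\lesssim_B2^{j\gamma}\|G\|_j^* .\tag{4.4}$$
Thus $\mathcal X,\mathcal X_1,\mathcal Y,\mathcal Y_1$ all embed in $L^1_{\rm loc}(\mathbb R^{1+n})$.

For $G$ in $\mathcal Y$ or $\mathcal Y_1$, define $EG=\sum_kE(1_{\Sigma_k}G)$. By Proposition 4.1 and (4.4), the series converges absolutely in each $\|\cdot\|_j$ and in $L^1_{\rm loc}$. Therefore
$$E:\mathcal Y\to\mathcal X\ \text{ and }\ E:\mathcal Y_1\to\mathcal X_1\ \text{ are bounded, and }\ \Box EG=G.\tag{4.5}$$
By Proposition 3.3 and (S2),
$$\|EG[t]\|_{\mathcal H}\lesssim\|1_{t'<t}G\|_{\mathcal Y_1}.\tag{4.6}$$

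**Proof of (1.4).** Suppose first that the data are supported in $\{1\le r\le4\}$. Let $\chi\in C_c^\infty(-\frac14,\frac14)$ be a function of $t$ equal to $1$ near $0$. The functions $\chi u_0$ and $G=-[\Box,\chi]u_0$ are supported in a compact set on which $r\sim\varrho\sim1$. By the energy and Sobolev inequalities, $\|\chi u_0\|_q+\|G\|_2\lesssim\|(\phi,\psi)\|_{H^1\times L^2}$. Also
$$(1-\chi)u_0=E(1_{t>0}G)+E'(1_{t<0}G).$$
Proposition 4.1 gives $\|u_0\|_j\lesssim2^{-\sigma|j|}\|(\phi,\psi)\|_{H^1\times L^2}$.

For general data take a smooth dyadic partition of unity in $r$. The pieces of the data sum in $L^1_{\rm loc}(\mathbb R^n)$, since $\nu<(n-1)/2$. Scaling gives $\|u_0\|_j\lesssim\sum_m2^{-\sigma|j-m|}d_m$, and the pieces of $u_0$ sum in $L^1_{\rm loc}$ by (4.4). This implies (1.4). $\blacksquare$

## 5. Large potentials

Assume (V). Let $H=-\Delta+V$ be the self-adjoint operator of the form $\mathfrak h$ on $H^1$; by (V), $\mathfrak h(f)\sim\|\nabla f\|_2^2$. Put $W=r^2V\in L^\infty$. The dilates $\lambda^2V(\lambda x)$ have the same $M,\delta,\mu$, and **all constants in this section are uniform over these dilates**. For real, Lipschitz, compactly supported $\chi$ and $v\in H^1$, we have
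$$\mathfrak h(\chi v)=\operatorname{Re}\langle Hv,\chi^2v\rangle+\big\||\nabla\chi|v\big\|_2^2 .\tag{5.1}$$

As in [RoS, BPST], we treat the potential through an $L^2$ smoothing estimate. The new point is that this estimate improves automatically to exponential off-diagonal decay between the shells $\Sigma_j$.

### 5.1 The unweighted estimate

Resolvent estimates of the following kind are proved under other hypotheses in [BPST, BM, Mi].

**Lemma 5.1.** $\ \sup_{\zeta\notin[0,\infty)}\|r^{-1}(H-\zeta)^{-1}r^{-1}\|_{2\to2}<\infty$.

*Proof.* Suppose not. After rescaling, there are dilates $V_i$, numbers $\zeta_i\ne1$ with $|\zeta_i|=1$, and $u_i\in H^1$ such that
$$(-\Delta+V_i-\zeta_i)u_i=f_i,\qquad\|u_i/r\|_2=1,\qquad\|rf_i\|_2\to0 .$$
Then $\mathfrak h_i(u_i)-\zeta_i\|u_i\|_2^2\to0$, while $\mathfrak h_i(u_i)\ge\delta$. This forces $\zeta_i\to1$. By conjugation we may assume $\operatorname{Im}\zeta_i>0$.

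The functions $g_i=f_i-V_iu_i$ are bounded in $r^{-1}L^2\subset\langle x\rangle^{-1}H^{-1}$. By (S4), $u_i=(-\Delta-\zeta_i)^{-1}g_i$ is bounded in $\langle x\rangle^{3/4}H^1$. Passing to a subsequence, $u_i\to u$ in $\langle x\rangle L^2$ and $r^2V_i\to r^2V_\infty$ weak-$*$ in $L^\infty$. Then $u/r\in L^2$, $g_i\to g=-V_\infty u$ weakly in $r^{-1}L^2$, and $u=(-\Delta-1-i0)^{-1}g$.

Since $V_\infty$ is real, $\operatorname{Im}\langle u,g\rangle=0$. This quantity is a nonzero multiple of $\|\hat g\|^2_{L^2(S^{n-1})}$, so $\hat g$ has zero trace on the unit sphere. As $\nabla\hat g\in L^2$, Hardy's inequality in $|\xi|-1$ shows that $\hat g/(|\xi|^2-1)$ is square integrable near the sphere. Together with $g\in H^{-1}$, this gives $u\in L^2$. By (S5), $u=0$.

It follows that $\|u_i/r\|_{L^2(r\ge1)}\to0$. Take $\chi$ equal to $1$ on $\{r\le1\}$ and supported in $\{r\le2\}$. By (V) and (5.1),
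$$\delta\|\chi u_i/r\|_2^2\lesssim\|rf_i\|_2+\|u_i\|_{L^2(r\le2)}^2\to0 .$$
This contradicts $\|u_i/r\|_2=1$. $\blacksquare$

Let $E_V$ be the retarded propagator with $\sqrt H$ in place of $|D|$. Put
$$T=r^{-1}Er^{-1},\qquad T_V=r^{-1}E_Vr^{-1}.$$
The Fourier–Laplace transform in $t$ turns $E_V$ into $(H-(\tau+i\epsilon)^2)^{-1}$. Lemma 5.1 and Plancherel's theorem, with $\epsilon\downarrow0$, show that $T_V$ is bounded on $L^2(\mathbb R^{1+n})$. It commutes with time translations, it preserves vanishing for $t<t_0$, and its adjoint is its conjugate under $t\mapsto-t$. The resolvent identities give $T-T_V=TWT_V=T_VWT$. Hence
$$(1+TW)^{-1}=1-T_VW,\qquad(1+WT)^{-1}=1-WT_V\qquad\text{on }L^2.\tag{5.2}$$

### 5.2 Sources that are smooth in time

The next lemma is the source of condition (1.3).

**Lemma 5.2.** *Let $0<\sigma<\min(1,\frac12+\mu)$ and $\varphi\in C_c^\infty(\mathbb R^{1+n})$. Then*
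$$\|T_V^*(W\varphi)\|_{L^2(\Sigma_k)}\le C_\varphi\min(1,2^{\sigma k}).$$

*Proof.* Increasing $\sigma$ if necessary, we may write $\sigma=\frac12+\beta$ with $0<\beta<\min(\frac12,\mu)$. We first prove, by Agmon's method, that for $v\in H^1$
$$\|r^{-1-\beta}v\|_{L^2(r\le1)}\lesssim\|Hv\|_{L^2(r\le2)}+\|v\|_{L^2(r\le2)}.\tag{5.3}$$

Choose $m\in(\beta,\mu)$ and an annulus $\mathcal A$ as in the definition of $\mu$. Put $c=\frac12\min(\delta,m^2-\beta^2)$. Using slowly varying functions of $\log r$, choose $\chi_1,\chi_2$ with
$$\chi_1^2+\chi_2^2=1,\qquad|\nabla\chi_1|^2+|\nabla\chi_2|^2\le c/r^2,$$
such that $\chi_2=0$ near $\mathcal A$ and $\chi_1=0$ outside a larger annulus $\mathcal A_1$. We have $\mathfrak h(f)=\sum_i\big(\mathfrak h(\chi_if)-\||\nabla\chi_i|f\|_2^2\big)$, and so
$$\mathfrak h(f)\ge c\|f/r\|_2^2+\beta^2\|f/r\|^2_{L^2(\mathbb R^n\setminus\mathcal A_1)}.\tag{5.4}$$

Let $\Theta(r)$ be continuous, equal to $1$ on $\mathcal A_1$, and a constant multiple of $r^{-\beta}$ on each of the two complementary regions. Then $\Theta\sim r^{-\beta}$. For a dilate of $V$ we use $\lambda^\beta\Theta(\lambda r)$, which is comparable to $r^{-\beta}$ with the same constants.

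Let $\chi$ be as in Lemma 5.1 and $f=\min(\Theta,R)\chi v$, with $R$ large. By (5.1),
$$\mathfrak h(f)\le\|r\Theta\chi Hv\|_2\|f/r\|_2+\beta^2\|f/r\|^2_{L^2(\mathbb R^n\setminus\mathcal A_1)}+C\|v\|^2_{L^2(r\le2)} .$$
Since $r\Theta\chi$ is bounded, combining this with (5.4) and letting $R\to\infty$ proves (5.3).

Now let $f=T_V^*(W\varphi)$. Every $\partial_t^lf=T_V^*(W\partial_t^l\varphi)$ is bounded in $L^2(\mathbb R^{1+n})$ by a constant depending on $l$ and $\varphi$. The function $v=rf$ lies in $C^\infty(\mathbb R;H^1)$ and solves $Hv=W\varphi/r-\partial_t^2v$. Apply (5.3) to $v(t)$ and $\partial_tv(t)$ and integrate in $t$. This gives
$$\|r^{-\beta}f\|_2+\|r^{-\beta}\partial_tf\|_2\le C_\varphi .$$
Since $\frac12<\sigma<1$, we have $\int_{\mathbb R}|t^2-r^2|^{-\sigma}dt=Cr^{-2\beta}$. Therefore
$$\|\varrho^{-\sigma}f\|_2^2\lesssim\int r^{-2\beta}\sup_t|f(t,x)|^2\,dx\lesssim\|r^{-\beta}f\|_2^2+\|r^{-\beta}\partial_tf\|_2^2 .$$
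Together with $\|f\|_2\le C_\varphi$, this proves the lemma. $\blacksquare$

### 5.3 A compact commutator

For the rest of this section, $\chi=\chi(\varrho)$ is a fixed continuous function equal to $1$ on $\Sigma_0$ and supported in $\{\frac12<\varrho<4\}$.

**Lemma 5.3.** *The commutator $[T,\chi]$ is compact on $L^2(\mathbb R^{1+n})$.*

*Proof.* The block $1_{\Sigma_j}[T,\chi]1_{\Sigma_k}$ vanishes unless $|j|\le1$ or $|k|\le1$. By Proposition 4.1, the sum of the blocks converges in norm. By (4.1), Proposition 4.1 and duality, each $1_{\Sigma_j}T1_{\Sigma_k}$ is the norm limit of its two-sided truncations to $\{r\le R\}$. So it suffices to prove that $1_B[T,\chi]1_B$ is compact for each cube $B$. We use the standard pseudolocality argument known as Kasparov's lemma.

First, $1_PT1_{P'}$ is compact whenever $P,P'$ are disjoint compact sets. Indeed, by the $\mathcal H$ bound in (S2) and Rellich's theorem, $Er^{-1}:L^2\to L^2_{\rm loc}$ is compact. So for each $\ell>0$ the part of $1_PT1_{P'}$ with target in $\{r\ge\ell\}$ is compact. By duality, so is the part with source in $\{r\ge\ell\}$. For small $\ell$, the sets $P\cap\{r\le\ell\}$ and $P'\cap\{r\le\ell\}$ are strictly timelike separated. Between them the kernel of $T$ is $O(1/(rr'))$, which is square integrable.

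Now partition $B$ into congruent small cubes. Pairs of cubes that do not touch contribute compact operators to $1_B[T,\chi]1_B$. Each cube touches at most $3^{n+1}$ cubes. So the remaining pairs contribute an operator of norm at most $C_n\|T\|$ times the largest oscillation of $\chi$ on two touching cubes. This tends to zero with the mesh. $\blacksquare$

### 5.4 Off-diagonal decay

**Proposition 5.4.** *If $0<\sigma<\min(\gamma,\frac12+\mu)$, then $\|1_{\Sigma_j}T_V1_{\Sigma_k}\|_{2\to2}\lesssim2^{-\sigma|j-k|}$.*

*Proof.* Fix $\sigma_1\in(\sigma,\gamma)$. For every $\epsilon>0$ there are finitely many $\varphi_l\in C_c^\infty$, independent of $V$, such that
$$\|[T,\chi]h\|_2\le\epsilon\sum_i2^{-\sigma_1|i|}\|h\|_{L^2(\Sigma_i)}+\sum_l|\langle h,\varphi_l\rangle|\qquad(h\in L^2).\tag{5.5}$$
Indeed, Proposition 4.1 with an exponent larger than $\sigma_1$ gives $\|[T,\chi]1_{\Sigma_i}\|\le\epsilon2^{-\sigma_1|i|}$ for all but finitely many $i$. On the union of the remaining shells, Lemma 5.3 lets us approximate $[T,\chi]$ in norm by finite-rank operators $\sum_l\langle\cdot,\varphi_l\rangle e_l$. Here $\|e_l\|_2=1$, and the $\varphi_l$ can be taken smooth and compactly supported in that union.

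Let $g$ be supported in $\Sigma_k$ with $\|g\|_2=1$. Put $f=T_Vg$ and $a_j=\|f\|_{L^2(\Sigma_j)}$. The sequence $(a_j)$ is bounded. From $(1+TW)f=Tg$ we get
$$(1+TW)\chi f=\chi Tg+[T,\chi]Wf .$$
Invert $1+TW$ by (5.2). Estimate the first term by Proposition 4.1 and the second by (5.5). Since $\langle Wf,\varphi_l\rangle=\langle g,T_V^*(W\varphi_l)\rangle$, Lemma 5.2 controls the finite sum. We obtain
$$a_0\le C_\epsilon\min(1,2^{\sigma k})+C_0\epsilon\sum_i2^{-\sigma_1|i|}a_i ,$$
with $C_0$ independent of $\epsilon$. The constants are uniform over dilates of $V$, so rescaling gives, for every $j$,
$$a_j\le C_\epsilon b_j+C_0\epsilon\sum_i2^{-\sigma_1|i-j|}a_i,\qquad b_j=\min(1,2^{-\sigma(j-k)}).$$
Choose $\epsilon$ so that $C_0\epsilon\sum_i2^{-(\sigma_1-\sigma)|i|}\le\frac12$. The nonnegative matrix on the right then has norm at most $\frac12$ on $\ell^\infty$. It maps $b$ to a sequence bounded by $b/2$, because $b_i\le2^{\sigma|i-j|}b_j$. Iteration gives $a_j\le2C_\epsilon b_j$.

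This proves the case $j\ge k$. The case $j<k$ follows by taking adjoints and reversing time. $\blacksquare$

**Corollary 5.5.** *If $0<\nu<\min(\gamma,\frac12+\mu)$, then $1+EV$ is invertible on $\mathcal X$ and on $\mathcal X_1$, with inverse*
$$\Lambda=1-Er^{-1}(1-WT_V)\,rV.\tag{5.6}$$
*The operator $\Lambda$ preserves vanishing for $t<0$.*

*Proof.* Let $\mathcal L$ have the norm $\sup_j2^{j\nu}\|g\|_{L^2(\Sigma_j)}$. The maps $A_1=Er^{-1}:\mathcal L\to\mathcal X$ and $A_2=rV:\mathcal X\to\mathcal L$ are bounded, with $A_1A_2=EV$ and $A_2A_1=WT$.

By Propositions 4.1 and 5.4 with $\sigma>\nu$, the operators $T$ and $T_V$ act boundedly on $\mathcal L$ as block matrices. Their matrix products converge absolutely, so (5.2) remains valid on $\mathcal L$. Now use
$$(1+A_1A_2)^{-1}=1-A_1(1+A_2A_1)^{-1}A_2 .$$
The proof for $\mathcal X_1$ is the same. Each factor in (5.6) preserves vanishing for $t<0$. $\blacksquare$

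## 6. The nonlinear problem

Now $q=p+1$ and $0<\nu<\min(\gamma,\frac12+\mu)$. Since $q'=q/p$ and $\theta q=\nu(p-1)$, Hölder's inequality gives
$$\big\||u|^{p-1}v\big\|_j^*\le2^{j\theta q}\|u\|_j^{p-1}\|v\|_j\le\|u\|_{\mathcal X}^{p-1}\|v\|_j,\qquad\|Vv\|_j^*\le M\|v\|_j.\tag{6.1}$$

### Proof of Theorem 1(a)

Define
$$\Phi(u)=u-EN(u)=(1+EV)u-EF(u),\qquad\Phi'(u)=u-E'N(u).$$
The linear part of $\Phi$ is invertible on $\mathcal X$, by Corollary 5.5. By (F), (4.5) and (6.1), the map $u\mapsto EF(u)$ has Lipschitz constant $O(R^{p-1})$ on the ball of radius $R$.

By the contraction principle, $\Phi$ is therefore a bi-Lipschitz homeomorphism of a sufficiently small ball $\mathcal B$ onto an open neighbourhood of $0$. For small $h$, the solution $u=\Phi^{-1}(h)$ is the limit in $\mathcal X$ of the iterates
$$u^{(0)}=0,\qquad u^{(m+1)}=\Lambda\big(h+EF(u^{(m)})\big),\tag{6.2}$$
and $\|u^{(m)}\|_{\mathcal X}\lesssim\|h\|_{\mathcal X}$. By time reversal the same holds for $\Phi'$. By (4.5),
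$$\Box\Phi(u)=\Box u-N(u)=\Box\Phi'(u).$$
So $u$ solves (1.1) if and only if $\Phi(u)$ is free, and if and only if $\Phi'(u)$ is free. The scattering operator is the restriction of $\Phi'\circ\Phi^{-1}$ to free waves, and all the assertions follow. $\blacksquare$

### Proof of Theorem 1(b)

We have already proved (1.4). The Duhamel form of the Cauchy problem is
$$u=u_0+E(1_{t>0}N(u))+E'(1_{t<0}N(u)).$$
It is equivalent to the pair of equations
$$\Phi(1_{t>0}u)=1_{t>0}u_0,\qquad\Phi'(1_{t<0}u)=1_{t<0}u_0 .$$
By (6.2) and Corollary 5.5, $\Phi^{-1}(1_{t>0}u_0)$ vanishes for $t<0$. Likewise $\Phi'^{-1}(1_{t<0}u_0)$ vanishes for $t>0$. For small $\varepsilon_0$, their sum is the unique solution in $\mathcal B$. It solves (1.1), so $\Phi(u)$ and $\Phi'(u)$ are free. $\blacksquare$

### Proof of Theorem 1(c)

In (6.2) take $h=u_-$ in case (a). In case (b) take $h=1_{t>0}u_0$, and treat negative times symmetrically. For small $\varepsilon_0$, (6.1) gives
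$$\|u^{(m+1)}\|_{\mathcal X_1}\le C\|h\|_{\mathcal X_1}+\tfrac12\|u^{(m)}\|_{\mathcal X_1}.$$
Hence $u\in\mathcal X_1$. By (4.6) and (6.1),
$$\|(u-u_\pm)[\pm R]\|_{\mathcal H}\lesssim\|1_{|t|\ge R}\,u\|_{\mathcal X_1}.\tag{6.3}$$
The right side tends to $0$ as $R\to\infty$, by dominated convergence. This proves the first assertion. Assume now the additional hypotheses.

*Step 1: $\nabla u\in\mathcal X_1$.* If $G,\nabla G\in\mathcal Y_1$, then $\nabla EG=E\nabla G$. For compactly supported $G$ this is a property of convolution. The general case follows by multiplying $G$ by smooth cutoffs to large balls.

Next let $g,\nabla g\in\mathcal X_1$ and $v=\Lambda g$. Since $|V|\lesssim\langle x\rangle^{-2}$, formula (5.6) also inverts $1+EV$ on $\langle x\rangle L^2(\mathbb R^{1+n})$. This space contains $\mathcal X_1$, and translations of length at most $1$ are uniformly bounded on it. For the spatial difference quotient $D_e$ with $|e|\le1$,
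$$(1+EV)D_ev=D_eg-E\big((D_eV)\,v(\cdot+e)\big).$$
The right side is bounded in $\langle x\rangle L^2$ uniformly in $e$, by (S2) and $|\nabla V|\lesssim\langle x\rangle^{-2}$. Hence $\nabla v\in\langle x\rangle L^2$ and
$$\nabla v=\Lambda\big(\nabla g-E(v\nabla V)\big)\in\mathcal X_1 .$$

Apply this to (6.2), using $|\nabla F(v)|\lesssim|v|^{p-1}|\nabla v|$ and (6.1). We get
$$\|\nabla u^{(m+1)}\|_{\mathcal X_1}\le C\|\nabla h\|_{\mathcal X_1}+C\|u^{(m+1)}\|_{\mathcal X_1}+\tfrac12\|\nabla u^{(m)}\|_{\mathcal X_1}.$$
So $\nabla u^{(m)}$ is bounded in $\mathcal X_1\subset L^2_{\rm loc}$, and weak lower semicontinuity gives $\nabla u\in\mathcal X_1$. Then $\nabla N(u)\in\mathcal Y_1$, and (4.6) gives
$$\sup_t\|\nabla(u-u_\pm)[t]\|_{\mathcal H}<\infty.\tag{6.4}$$

*Step 2: a rate in* (6.3). Let $R$ be large. Since $u\in\mathcal X$, the shells with $2^k>R^{1/4}$ contribute $O(R^{-\nu/4})$ to the right side of (6.3).

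Let $2^k\le R^{1/4}$ and $|t|\ge R$. On $\Sigma_k$ we have $\big|r-|t|\big|\le4^{k+1}/|t|\le1$. Apply the one-dimensional Sobolev inequality on the interval $\big|r-|t|\big|\le1$, where $\varrho^2\le3|t|$. This gives
$$\int_{\{x:(t,x)\in\Sigma_k\}}|u|^q\,dx\lesssim4^k|t|^{-1+q\theta/2}\int_{\mathbb R^n}\varrho^{-q\theta}\big(|u|^q+|\nabla u|^q\big)\,dx .$$
By Step 1, $\varrho^{-\theta}(|u|+|\nabla u|)\in L^q(\mathbb R^{1+n})$. Integrate in $t$ and use $\theta+\gamma=2/q$. Since $r\ge2^k$ on the set in question, (4.1) controls the $L^2$ part of the norm, and we obtain
$$\|1_{|t|\ge R}\,u\|_k\lesssim(2^kR^{-1/2})^\gamma .$$
These shells contribute $O(R^{-\gamma/4})$ in total. As $\nu<\gamma$, the right side of (6.3) is $O(R^{-\nu/4})$.

Finally,
$$\|v[t]\|_{\dot H^1\times L^2}^2\lesssim\|v[t]\|_{\mathcal H}\,\|\nabla v[t]\|_{\mathcal H}.$$
Taking $v=u-u_\pm$ and using (6.4) gives the rate $|t|^{-\nu/8}$. $\blacksquare$

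### Proof of Corollary 2

For these data $d_m=C\varepsilon2^{-m\nu}$, so Theorem 1(b) gives a solution with $\|u\|_{\mathcal X}\lesssim\varepsilon$. For $\lambda>0$, the function $u_\lambda=\lambda^{k_c}u(\lambda\,\cdot)$ solves the same Cauchy problem. The norm of $\mathcal X$ is invariant under this rescaling when $\lambda\in2^{\mathbb Z}$, so $\|u_\lambda\|_{\mathcal X}\lesssim\varepsilon$ uniformly in $\lambda>0$. For small $\varepsilon$, uniqueness in $\mathcal B$ gives $u_\lambda=u$. $\blacksquare$
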